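\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand\PP{\mathbb P}
\newcommand\CC{\mathbb C}
\newcommand\oo{\mathcal O}
\newcommand\g{\mathfrak g}
\newcommand\ip{\mathbin{\lrcorner}}
\newcommand\Lie{\mathcal L}

\begin{document}
\title{Bondal's conjecture for Poisson structures with algebraic leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study degeneracy loci of holomorphic Poisson structures on projective manifolds. We prove Bondal's conjecture, in every dimension and for every degeneracy locus, for a class of Poisson structures that includes all those whose leaves are algebraic, or algebraic up to a group of symmetries. We also show that Beauville's conjecture on the loci of constant rank fails on $\PP^{10}$.
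\end{abstract}
\subjclass{53D17, 14J45, 32S65}
\keywords{Poisson structures, Fano manifolds, degeneracy loci, symplectic leaves}
\maketitle

\section{Introduction}
Holomorphic Poisson structures on projective varieties arise as classical limits of noncommutative projective varieties. Their systematic study was started by Bondal \cite{Bo} and Polishchuk \cite{Po}. A Poisson structure $\pi$ on a manifold $X$ decomposes $X$ into symplectic leaves. The leaves of dimension at most $2k$ fill the degeneracy locus
$$D_{2k}=\{x\in X \mid \operatorname{rk}\pi_x\leq 2k\}.$$
For a bivector on an $n$-fold the expected codimension of this locus is $\binom{n-2k}{2}$, so most of these loci should be empty when $n$ is large. Bondal conjectured that on a Fano manifold the Jacobi identity forces the opposite behaviour, i.e.~that the following problem has a positive answer (see also \cite[Conjecture 4]{Be}).

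\begin{prob}\label{prob}
Let $\pi$ be a Poisson structure on a Fano manifold $X$ and let $0\leq 2k<\dim X$. Does $D_{2k}$ have a component of dimension at least $2k+1$?
\end{prob}

The known general results concern the largest degeneracy loci. Polishchuk \cite{Po} settled the case $\dim X-2k=3$, and Beauville \cite{Be} treated the locus where the rank drops from its generic value. Gualtieri and Pym \cite{GP} settled the case $\dim X-2k=4$, and Druel, Pereira, Pym and Touzet \cite{DPPT2} the case $\dim X-2k=5$. Together these results give the conjecture in dimension at most five. Further evidence can be found in \cite{Az} and, for toric varieties, in \cite{Ma}.

In this paper we treat all the loci $D_{2k}$ at once and in any dimension, under an assumption on the Zariski closures of the leaves. We do not solve Problem \ref{prob} in full. Let $S$ be a symplectic leaf with Zariski closure $Z$. We call $S$ \emph{algebraic} if $\dim Z=\dim S$. We call $S$ \emph{tame} if at least one of the following holds:
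\begin{enumerate}
\item[(a)] $\dim Z\leq \dim S+1$;
\item[(b)] $Z$ is not uniruled;
\item[(c)] $Z$ carries a nonzero rational form $\Omega$ of top degree and a closed rational $1$-form $\eta$ such that $\Lie_\xi\Omega=\eta(\xi)\,\Omega$ for the Hamiltonian vector field $\xi$ of every rational function on $Z$.
\end{enumerate}
Condition (c) says that the multivalued volume form $\exp(-\int\eta)\,\Omega$ is preserved by the Hamiltonian flows. Our main results are as follows.

\begin{thm}\label{main1}
Let $\pi$ be a Poisson structure on a Fano manifold $X$ and let $0\leq 2k<\dim X$. If every leaf of dimension greater than $2k$ is tame, then $\dim D_{2k}\geq 2k+1$. In particular, Bondal's conjecture holds for all Poisson structures with algebraic leaves.
\end{thm}

The Fano condition enters only through the absence of holomorphic forms. For an arbitrary projective manifold we determine exactly for which $k$ the conclusion holds.

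\begin{thm}\label{main2}
Let $\pi$ be a Poisson structure on a projective manifold $X$ and let $0\leq 2k<\dim X$. Suppose that every leaf of dimension greater than $2k$ is tame. Then the following are equivalent:
\begin{enumerate}
\item $D_{2k}$ is not empty;
\item $\Psi(\pi^r)=0$ for every $r>k$ and every $\Psi\in H^0(X,\Omega_X^{2r})$;
\item $\dim D_{2k}\geq 2k+1$.
\end{enumerate}
\end{thm}

Both theorems are deduced in Section \ref{sec-main} from Theorem \ref{MAIN}. The proof works with a Poisson subvariety $Z$ that is minimal among those not contained in $D_{2k}$. Let $2r$ be the generic rank of $\pi$ on $Z$. If $D_{2k}$ is too small, then $2r-1$ general hypersurfaces cut out on $Z$ a smooth projective variety $W$ that avoids $D_{2k}$, so the singularities of $Z$ play no role. The leaves induce on $W$ a foliation by curves, given by a twisted form $\theta$. A Koszul resolution on $X$ shows that the product of $\theta$ with the hyperplane class is zero in cohomology. When the leaves of $Z$ are tame, this contradicts a positivity theorem of Demailly \cite{De}.

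Several ingredients have earlier sources. Bott's vanishing theorem \cite{Bott} was applied to Problem \ref{prob} in \cite{Po,Be}. The contraction of a polyvector field with a power of the hyperplane class was used by Esteves and Kleiman \cite{EK}, and for vector fields by Carrell and Lieberman \cite{CL}. Demailly's theorem was applied to foliations with trivial canonical class in \cite{LPT}. The link between the smallest leaves and holomorphic forms is studied in \cite[\S 6.3]{DPPT1}.

In many examples the leaves are transcendental, but become algebraic after saturation by a group of symmetries. This case is covered as well.

\begin{cor}\label{cor-group}
Let $G$ be an algebraic group acting on a Fano manifold $X$ and preserving a Poisson structure $\pi$. Suppose that $G\cdot S$ is constructible for every leaf $S$. Then Bondal's conjecture holds for $\pi$.
\end{cor}

We also obtain a statement with no assumption on the leaves.

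\begin{cor}\label{cor-gap}
Let $\pi$ be any Poisson structure on a Fano manifold $X$. Suppose that $X$ contains a closed irreducible Poisson subvariety of dimension $2k+1$, $2k+2$ or $2k+3$, with arbitrary singularities. Then $\dim D_{2k}\geq 2k+1$.
\end{cor}

Applying this to an odd dimensional $X$ itself we recover the theorem of Polishchuk. Applying it to a component of the anticanonical divisor of a generically symplectic structure we recover the bound of Gualtieri and Pym.

Finally, Beauville proposed a variant of Bondal's conjecture for all projective manifolds (\cite[Conjecture 5]{Be}, see also \cite[Conjecture 7.2]{Dr}). Let $X_s$ be the locus where the rank is exactly $s$, with $s$ smaller than the generic rank. The conjecture predicts that $X_s$ is either empty or has a component of dimension greater than $s$. For tame leaves, Theorem \ref{main2} proves this with $X_s$ replaced by $D_s$. An elementary example, given in Section \ref{sec-B}, shows that the replacement is necessary.

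\begin{prop}\label{prop-B}
There is a Poisson structure on $\PP^{10}$ of generic rank $8$, with algebraic leaves, such that $X_4$ is a single leaf. Hence Beauville's conjecture is false as stated.
\end{prop}

Section \ref{summary} explains what is missing for a complete answer to Problem \ref{prob}.

\section{Preliminary}
We collect here the facts on Poisson subvarieties and foliations that we use. Throughout, $X$ is a connected complex projective manifold of dimension $n$ with a Poisson structure $\pi$. We fix a very ample line bundle $L$ on $X$, with class $h\in H^1(X,\Omega^1_X)$ represented by a K\"ahler form $\kappa$. Cohomology is taken in the analytic topology. The empty set has dimension $-1$.

\subsection{Minimal Poisson subvarieties}
A Zariski closed subset of $X$ is called Poisson if its radical ideal is preserved by the Hamiltonian vector fields, or equivalently if it is a union of leaves. The loci $D_{2k}$ are Poisson. Intersections, irreducible components and singular loci of Poisson subsets are again Poisson \cite{Po}. The Zariski closure of a leaf is irreducible, since the leaf is a connected manifold. It is Poisson, since the Hamiltonian vector fields are tangent to the leaf.

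We say that a closed Poisson subset $Z\not\subset D_{2k}$ is \emph{$k$-minimal} if all its proper closed Poisson subsets lie in $D_{2k}$. Such a set is irreducible. By noetherian induction, every closed Poisson subset not contained in $D_{2k}$ contains a $k$-minimal one. We write $Z^\circ=Z\setminus D_{2k}$.

\begin{lem}\label{minimal}
Let $Z$ be $k$-minimal. Then $Z^\circ$ is smooth, $\pi$ has constant rank $2r>2k$ on $Z^\circ$, and every leaf in $Z^\circ$ is Zariski dense in $Z$.
\end{lem}
\begin{proof}
Let $2r$ be the generic rank on $Z$. Then $r>k$, because $Z\not\subset D_{2k}$. The singular locus of $Z$ and $Z\cap D_{2r-2}$ are proper closed Poisson subsets of $Z$, so they lie in $D_{2k}$. The closure of a leaf in $Z^\circ$ is a Poisson subset of $Z$ not contained in $D_{2k}$, so it equals $Z$.
\end{proof}

\subsection{The canonical bundle of $Z^\circ$}\label{sec-Bott}
Keep the notation of Lemma \ref{minimal}. The leaves define an integrable subbundle $F\subset T_{Z^\circ}$ of rank $2r$, and $\pi^r$ is a nowhere vanishing section of $\det F$. Put
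$$N=T_{Z^\circ}/F,\qquad q=\operatorname{rk}N=\dim Z-2r,\qquad A=K_{Z^\circ}.$$
Contraction with $\pi^r$ gives an isomorphism
$$\theta\colon A\xrightarrow{\ \sim\ }\det N^{*}\subset \Omega^q_{Z^\circ}.$$
Cover $Z^\circ$ by product charts $U_i$ in which the leaves are the level sets of coordinates $y_1,\dots,y_q$. Let $e_i$ be the frame of $A$ on $U_i$ with $\theta(e_i)=dy_1\wedge\dots\wedge dy_q$. A Hamiltonian vector field $\xi$ preserves both $\pi^r$ and this form, so
\begin{equation}\label{invariant}
\Lie_\xi e_i=0.
\end{equation}
The transition functions $g_{ij}$ of these frames are constant along the leaves. This gives the case of Bott's theorem \cite{Bott} that we need.

\begin{lem}\label{Bott}
The class $c_1(A)^q\in H^q(Z^\circ,\Omega^q)$ equals $\theta(\epsilon)$ for some $\epsilon\in H^q(Z^\circ,A)$. Moreover, $c_1(A)^{q+1}=0$ in $H^{q+1}(Z^\circ,\Omega^{q+1})$.
\end{lem}
\begin{proof}
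The cocycle $d\log g_{ij}$ takes values in $N^*$. Hence $c_1(A)^j$ comes from $H^j(Z^\circ,\bigwedge^jN^*)$ for every $j$. It remains to take $j=q$ and $j=q+1$.\end{proof}

\subsection{Twisted holomorphic forms}
A line bundle on a compact K\"ahler manifold is pseudoeffective if it has a singular metric with plurisubharmonic local weights. A numerically trivial line bundle on a projective manifold has a flat metric, so it is pseudoeffective. The next statement is what Demailly establishes in the proof of the main theorem of \cite{De}.

\begin{thm}[\cite{De}]\label{Demailly}
Let $W$ be a connected compact K\"ahler manifold. Let $B$ be a line bundle on $W$ with a singular metric, given in local frames by $|b_i|^2=e^{-\varphi_i}$ with $\varphi_i$ plurisubharmonic. If $\vartheta=\vartheta_i\otimes b_i^{-1}$ is a holomorphic section of $\Omega^q_W\otimes B^{-1}$, then $\partial(e^{\varphi_i}\vartheta_i)=0$ in the sense of currents.
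\end{thm}

\begin{cor}\label{positivity}
Suppose in addition that $\dim W=q+1$ and $\vartheta\neq0$. Then for every K\"ahler form $\omega$ the class of $\vartheta\wedge\omega$ in $H^1(W,K_W\otimes B^{-1})$ is not zero.
\end{cor}
\begin{proof}
The local expressions $e^{\varphi_i}\overline{\vartheta}_i\otimes b_i$ glue to a $B$-valued $(0,q)$-form $T$ with locally bounded coefficients. By Theorem \ref{Demailly} we have $\bar\partial T=0$. If $\vartheta\wedge\omega=\bar\partial\beta$ for a smooth form $\beta$, then $\int_W\vartheta\wedge T\wedge\omega=0$. But up to a nonzero constant this integral equals $\int_W|\vartheta_i|^2e^{\varphi_i}\omega^{q+1}$, which is positive.
\end{proof}

\section{Vector fields on complete intersections}
In this section we express the condition $\Psi(\pi^r)=0$ as the vanishing of a class on a complete intersection of codimension $2r-1$. The Jacobi identity is not needed here. For $1\leq r\leq n/2$, contraction with $\pi^r$ is a map $\Omega_X^{2r}\to\oo_X$, and we put
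$$a_r=\pi^r\ip h^{2r}\in H^{2r}(X,\oo_X).$$

\begin{lem}\label{Hodge}
If $\Psi(\pi^r)=0$ for every $\Psi\in H^0(X,\Omega^{2r}_X)$, then $a_r=0$.
\end{lem}
\begin{proof}
Let $u$ be a $2r$-vector of type $(2r,0)$ at a point of $X$ and let $\Psi$ be a $(2r,0)$-form there. Then
$$(u\ip\kappa^{2r})\wedge\Psi\wedge\kappa^{n-2r}=C\,\Psi(u)\,\kappa^n,$$
with a constant $C$ that depends only on $n$ and $r$. Indeed, in unitary coordinates we may take $u=\partial_{z_I}$ and $\Psi=dz_J$. Then $u\ip\kappa^{2r}$ is a fixed multiple of $d\bar z_I$, and both sides vanish unless $I=J$.

Taking $u=\pi^r$ and integrating, we see that $a_r$ is orthogonal to all classes $\Psi\wedge h^{n-2r}$ with $\Psi$ holomorphic. By the hard Lefschetz theorem these classes fill $H^{n-2r}(X,K_X)$. We conclude by Serre duality.
\end{proof}

Put $c=2r-1$. Fix $d\geq1$ such that $H^j(X,L^m)=0$ for all $j>0$ and $m\geq d$. Let $s_1,\dots,s_c\in H^0(X,L^d)$ be sections whose common zero scheme $V$ is smooth of codimension $c$. Let $M=L^{cd}|_V$ be the determinant of its normal bundle. The differentials of the $s_i$ are well defined along $V$ and give a section
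$$ds=ds_1\wedge\dots\wedge ds_c\in H^0(V,\Omega_X^c\otimes M).$$
We obtain a twisted vector field
\begin{equation}\label{field}
v\colon\Omega^1_V\to M,\qquad \beta\mapsto\pi^r\ip(ds\wedge\tilde\beta),
\end{equation}
where $\tilde\beta$ is any local lift of $\beta$ to $\Omega^1_X|_V$. Two lifts differ by a combination of the $ds_i$, so $v$ is well defined.

\begin{prop}\label{Koszul}
If $a_r=0$, then $v(h|_V)=0$ in $H^1(V,M)$.
\end{prop}
\begin{proof}
Let $E=(L^d)^{\oplus c}$. The Koszul resolution
$$0\to\oo_X\to E\to{\textstyle\bigwedge^2}E\to\dots\to{\textstyle\bigwedge^c}E\to M\to0$$
defines, for every vector bundle $P$ on $X$, connecting maps
$$\delta\colon H^j(V,P\otimes M)\to H^{j+c}(X,P).$$
They are natural in $P$, and commute up to sign with the cup product by classes from $X$. The bundles $\bigwedge^iE$ with $i\geq1$ have no higher cohomology. Hence
$$\delta\colon H^1(V,M)\to H^{2r}(X,\oo_X)$$
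is an isomorphism.

Up to a nonzero constant, $\delta(ds)\in H^c(X,\Omega^c_X)$ is the fundamental class $[V]=d^ch^c$. For one hypersurface this holds because the coboundary of the local forms $ds/s$ is the logarithmic derivative of the transition functions. The general case follows since the Koszul complex is the tensor product of the complexes $\oo_X\xrightarrow{s_i}L^d$.

Therefore $\delta(ds\wedge h)$ is a multiple of $h^{2r}$. By naturality for the map $\pi^r\colon\Omega^{2r}_X\to\oo_X$, the class $\delta(v(h|_V))$ is a multiple of $a_r=0$. Since $\delta$ is injective on $H^1(V,M)$, the assertion follows.
\end{proof}

\section{Minimal subvarieties with small boundary}
We now restrict the vector field \eqref{field} to a $k$-minimal subvariety $Z$, using the notation of Section \ref{sec-Bott}. The result is the following constraint on the canonical bundle $A$ of $Z^\circ$.

\begin{prop}\label{key}
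Suppose that $a_r=0$ and $\dim(Z\setminus Z^\circ)\leq2r-2$. Let $\Sigma\subset Z^\circ$ be a set of Lebesgue measure zero. Then there is a connected projective manifold $W\subset Z^\circ$ of dimension $q+1$, not contained in $\Sigma$, such that:
\begin{enumerate}
\item $A|_W$ is not pseudoeffective;
\item $\int_Wc_1(A)^q\,h=0$ and $\int_Wc_1(A)^{q+1}=0$.
\end{enumerate}
\end{prop}
\begin{proof}
We first choose $W$. Since $c=2r-1>\dim(Z\setminus Z^\circ)$, Bertini's theorem shows that for a general $s=(s_1,\dots,s_c)\in H^0(X,L^d)^c$ the variety $V$ is smooth of codimension $c$, avoids $Z\setminus Z^\circ$ and is transverse to $Z^\circ$. In that case $V\cap Z$ is a projective manifold of dimension $\dim Z-c=q+1$ contained in $Z^\circ$.

The pairs $(z,s)$ with $z\in Z^\circ$ and $s(z)=0$ form a vector bundle over $Z^\circ$, which dominates $H^0(X,L^d)^c$. As $L^d$ is very ample and $c<\operatorname{rk}F$, the forms $ds_1,\dots,ds_c$ are independent on $F_z$ for $(z,s)$ in a dense open subset of this bundle. We can therefore choose such a pair with $s$ general and $z\notin\Sigma$. Let $W$ be the connected component of $V\cap Z$ through $z$.

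Restricting forms to $W$, we get from $\theta$ a section
$$\theta_W\in H^0(W,\Omega^q_W\otimes A^{-1}).$$
The space $T_zW\cap F_z$ is a line. So $T_zW\to N_z$ is surjective and $\theta_W(z)\neq0$.

Next we compare $\theta_W$ with $v$. Along $Z^\circ$ the polyvector $\pi^r$ is tangent to $Z^\circ$, and the conormal bundle of $W$ in $X$ is spanned by that of $Z^\circ$ together with the $ds_i$. Hence $v|_W$ factors through a map $v_W\colon\Omega^1_W\to M|_W$. For a local top form $\Omega$ and a local $1$-form $\beta$ on $Z^\circ$ we have, along $W$,
$$(\pi^r\ip\Omega)\wedge ds\wedge\beta=\pm\big(\pi^r\ip(ds\wedge\beta)\big)\,\Omega,$$
with a sign that depends only on $r$ and $q$. Thus the adjunction isomorphism $M|_W\simeq K_W\otimes A^{-1}$ identifies $v_W$, up to sign, with the map $\beta\mapsto\theta_W\wedge\beta$. Restricting the equality of Proposition \ref{Koszul} to $W$ we obtain
\begin{equation}\label{vanishing}
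\theta_W\wedge h=0\quad\text{in } H^1(W,K_W\otimes A^{-1}).
\end{equation}

Assertion (1) now follows from Corollary \ref{positivity}. For (2), write $c_1(A)^q=\theta(\epsilon)$ as in Lemma \ref{Bott}. By \eqref{vanishing},
$$(c_1(A)^q\,h)|_W=\pm\,\epsilon|_W\cup(\theta_W\wedge h)=0.$$
The vanishing of $c_1(A)^{q+1}$ is the second part of Lemma \ref{Bott}.
\end{proof}

To use condition (c) we need to know that the invariant volume form has no singularities on $Z^\circ$. This is another consequence of minimality.

\begin{lem}\label{flat}
If a $k$-minimal subvariety $Z$ carries forms $\Omega$ and $\eta$ as in condition \textup{(c)}, then $c_1(A)=0$ in $H^1(Z^\circ,\Omega^1)$.
\end{lem}
\begin{proof}
On the chart $U_i$ write $\Omega=f_ie_i$ and put $\eta_i=\eta-d\log f_i$. By \eqref{invariant} and condition (c), the meromorphic form $\eta_i$ vanishes on the Hamiltonian vector fields, hence on $F$. It is also closed. Therefore $\eta_i=\sum_ju_j\,dy_j$, with coefficients $u_j$ that depend only on $y_1,\dots,y_q$.

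The differences $\eta_i-\eta_j=\pm d\log g_{ij}$ are holomorphic. So the polar sets of the $\eta_i$ glue to an analytic hypersurface $P\subset Z^\circ$, and $P$ is a union of leaves. It is contained in the algebraic hypersurface formed by the poles of $\eta$ and the zeros and poles of $\Omega$. Being a union of irreducible components of the latter, $P$ is Zariski closed. By Lemma \ref{minimal} every leaf is Zariski dense, so $P$ is empty. The $\eta_i$ are thus holomorphic, and the cocycle $d\log g_{ij}$ is a coboundary.
\end{proof}

\section{The dimension of the degeneracy loci}\label{sec-main}
Theorems \ref{main1} and \ref{main2} and their corollaries all follow from the next statement, which describes a possible counterexample to Bondal's conjecture.

\begin{thm}\label{MAIN}
Let $k\geq0$. Suppose that $\Psi(\pi^r)=0$ for every $r>k$ and every $\Psi\in H^0(X,\Omega^{2r}_X)$, and that $\dim D_{2k}\leq2k$. Then for every $k$-minimal subvariety $Z\subset X$, no leaf in $Z^\circ$ is tame.
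\end{thm}

\subsection{A first case: algebraic leaves}
The argument is easiest to see when a leaf in $Z^\circ$ is algebraic. Then $q=0$, and $Z^\circ$ is a symplectic manifold of dimension $2r$ whose complement in $Z$ has codimension at least two. The variety $W$ is a complete curve in $Z^\circ$. The map $v_W\colon K_W\to M|_W$ is the adjunction isomorphism given by the symplectic volume form. By Lemma \ref{Hodge} and Proposition \ref{Koszul} it kills the class $h|_W\in H^1(W,K_W)$. This means that $L$ has degree zero on $W$, which is absurd.

\subsection{Proof of Theorem \ref{MAIN}}
Let $2r>2k$ be the rank of $\pi$ on $Z^\circ$. By Lemma \ref{Hodge} we have $a_r=0$. Moreover,
$$\dim(Z\setminus Z^\circ)\leq\dim D_{2k}\leq2k\leq2r-2,$$
so Proposition \ref{key} applies. Suppose that a leaf $S\subset Z^\circ$ is tame. Its Zariski closure is $Z$ by Lemma \ref{minimal}. In each of the three cases we show that $A|_W$ is pseudoeffective, contrary to Proposition \ref{key}(1). We take $\Sigma=\emptyset$ except in case (b).

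\begin{description}
\item[Case (a)] Here $q\leq1$. If $q=0$, then $\theta$ trivialises $A$. If $q=1$, then $W$ is a surface, and Proposition \ref{key}(2) gives $A\cdot L=A^2=0$ on $W$. By the Hodge index theorem $A|_W$ is numerically trivial.

\item[Case (b)] Let $\tilde Z\to Z$ be a projective resolution that is an isomorphism over $Z^\circ$. By \cite[Corollary 0.3]{BDPP}, a projective manifold that is not uniruled has pseudoeffective canonical bundle. So $K_{\tilde Z}$, and hence $A$, has a singular metric with plurisubharmonic weights. Let $\Sigma$ be the set where the weights equal $-\infty$; it has measure zero. Since $W$ is connected and not contained in $\Sigma$, the metric restricts to a metric of the same kind on $A|_W$.

\item[Case (c)] By Lemma \ref{flat} the class $c_1(A|_W)\in H^1(W,\Omega^1_W)$ is zero, so $A|_W$ is numerically trivial.
\end{description}
This proves the theorem. \qed

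\subsection{Consequences}
Note that if $2k<n$ and $\dim D_{2k}\leq2k$, then $X\neq D_{2k}$, so $k$-minimal subvarieties exist.

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
We start with Theorem \ref{main2}. The holomorphic function $\Psi(\pi^r)$ is constant on $X$, and for $r>k$ it vanishes on $D_{2k}$. Thus (1) implies (2). Theorem \ref{MAIN} shows that (2) implies (3), and clearly (3) implies (1).

A Fano manifold has no holomorphic forms of positive degree, by Kodaira vanishing and Hodge symmetry. So (2) holds for it, and Theorem \ref{main1} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-group}]
By Theorem \ref{MAIN} it is enough to show that every $k$-minimal subvariety $Z$ satisfies (c). Let $S\subset Z^\circ$ be a leaf and let $G_Z\subset G$ be the stabiliser of $Z$. The constructible set $Z^\circ\cap G\cdot S$ contains $S$, so it contains a dense open subset $U$ of $Z$.

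Suppose that $gS$ meets $U$ for some $g\in G$. Then $gS$ is a leaf in $Z^\circ$, so its closure $gZ$ equals $Z$. It follows that the image of the action map $G_Z\times S\to Z^\circ$ contains $U$. By Sard's theorem this map is a submersion at some point. Hence there are vector fields $\xi_1,\dots,\xi_q$, induced by the Lie algebra of $G_Z$, such that the section
$$w=\pi^r\wedge\xi_1\wedge\dots\wedge\xi_q$$
of $A^{-1}$ is not identically zero. The $\xi_i$ preserve $\pi$. So for a Hamiltonian vector field $\xi$ the brackets $[\xi,\xi_i]$ are Hamiltonian, and in particular lie in $F$. Therefore $\Lie_\xi w=0$, and (c) holds with $\Omega=w^{-1}$ and $\eta=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-gap}]
Let $Y$ be the given Poisson subvariety. If $Y\subset D_{2k}$, there is nothing to prove. Otherwise $Y$ contains a $k$-minimal subvariety $Z$. A leaf $S\subset Z^\circ$ has $\dim S\geq2k+2$, while $\dim Z\leq2k+3$. So $S$ satisfies (a), and we conclude by Theorem \ref{MAIN}.
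\end{proof}

\section{The loci of constant rank}\label{sec-B}
The component of $D_{2k}$ found above may have generic rank smaller than $2k$. We show here that this cannot be avoided, even when the rank $2k$ is attained on $X$.

\begin{proof}[Proof of Proposition \ref{prop-B}]
Let $\g=\mathfrak{sp}_4$, which has dimension $10$. On the polynomial ring $\operatorname{Sym}(\g)[x_0]$ consider the bracket
$$\{x,y\}=x_0[x,y],\qquad\{x_0,x\}=0\qquad(x,y\in\g).$$
It is the product of a linear Poisson bracket with a central element, so it satisfies the Jacobi identity. It is quadratic, so it descends to a Poisson structure $\pi$ on $X=\PP^{10}$. This structure vanishes on the hyperplane $x_0=0$. On the complement $\g^*\simeq\g$ it is the Lie--Poisson structure, whose leaves are the adjoint orbits. In particular all leaves are algebraic and the generic rank is $8$.

Let $x\in\g$ be an element that is not nilpotent. Its centraliser is contained in the centraliser of its semisimple part, which is a proper Levi subalgebra. The proper Levi subalgebras of $\mathfrak{sp}_4$ have dimension $2$ or $4$, so the orbit of $x$ has dimension at least $6$. There are four nilpotent orbits. They correspond to the partitions $[1^4]$, $[2,1^2]$, $[2^2]$ and $[4]$, and have dimensions $0$, $4$, $6$ and $8$ \cite[Chapters 5 and 6]{CM}. Thus $X_4$ is the minimal nilpotent orbit, and $\dim X_4=4$.
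\end{proof}

In this example the large component of $D_4$ required by Theorem \ref{main1} is the hyperplane $x_0=0$.

\section{Summary}\label{summary}
By Theorem \ref{MAIN}, a counterexample to Bondal's conjecture contains a uniruled Poisson subvariety $Z$ of the following kind. Away from a subset of dimension at most $2r-2$, the variety $Z$ is smooth and carries a regular foliation of rank $2r$ with trivial canonical bundle. The leaves are Zariski dense and have codimension at least two. Moreover, no volume form as in (c) is invariant. We are not able to exclude such a subvariety. Since $a_r=0$ on a Fano manifold, a positive answer to the next problem would do so.

\begin{prob}
Let $Z\subset X$ be an irreducible Poisson subvariety of generic rank $2r>0$ such that $\dim(Z\cap D_{2r-2})\leq2r-2$. Is the restriction of $a_r$ to $H^{2r}(Z,\oo_Z)$ nonzero?
\end{prob}

The first case that our argument does not reach is $\dim Z=2r+2$. There $W$ is a threefold, and the two equalities of Proposition \ref{key}(2) no longer force $A|_W$ to be numerically trivial.

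The construction of $W$ uses hypersurface sections, whereas the three conditions of Theorem \ref{main2} make sense without a polarisation.

\begin{prob}
Are the conditions of Theorem \ref{main2} equivalent for Poisson structures on compact K\"ahler manifolds?
\end{prob}

\begin{thebibliography}{DPPT2}
\bibitem[Az]{Az} D.~Aza, \emph{A note on Bondal's conjecture}, arXiv:2604.07217.
\bibitem[Be]{Be} A.~Beauville, \emph{Holomorphic symplectic geometry: a problem list}, in: Complex and differential geometry, Springer Proc. Math. 8 (2011), 49--63.
\bibitem[Bo]{Bo} A.~Bondal, \emph{Non-commutative deformations and Poisson brackets on projective spaces}, Max-Planck-Institut preprint 93-67 (1993).
\bibitem[Bott]{Bott} R.~Bott, \emph{On a topological obstruction to integrability}, Proc. Sympos. Pure Math. 16 (1970), 127--131.
\bibitem[BDPP]{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un, T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013), 201--248.
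\bibitem[CL]{CL} J.~Carrell, D.~Lieberman, \emph{Holomorphic vector fields and Kaehler manifolds}, Invent. Math. 21 (1973), 303--309.
\bibitem[CM]{CM} D.~Collingwood, W.~McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.
\bibitem[De]{De} J.-P.~Demailly, \emph{On the Frobenius integrability of certain holomorphic $p$-forms}, in: Complex geometry (G\"ottingen, 2000), Springer, 2002, 93--98.
\bibitem[Dr]{Dr} S.~Druel, \emph{Some remarks on regular foliations with numerically trivial canonical class}, \'Epijournal G\'eom. Alg\'ebrique 1 (2017).
\bibitem[DPPT1]{DPPT1} S.~Druel, J.~V.~Pereira, B.~Pym, F.~Touzet, \emph{Numerically flat foliations and holomorphic Poisson geometry}, arXiv:2411.08806.
\bibitem[DPPT2]{DPPT2} S.~Druel, J.~V.~Pereira, B.~Pym, F.~Touzet, \emph{Bondal's conjecture in dimension five}, arXiv:2606.03424.
\bibitem[EK]{EK} E.~Esteves, S.~Kleiman, \emph{Bounding solutions of Pfaff equations}, Comm. Algebra 31 (2003), 3771--3793.
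\bibitem[GP]{GP} M.~Gualtieri, B.~Pym, \emph{Poisson modules and degeneracy loci}, Proc. Lond. Math. Soc. 107 (2013), 627--654.
\bibitem[LPT]{LPT} F.~Loray, J.~V.~Pereira, F.~Touzet, \emph{Singular foliations with trivial canonical class}, Invent. Math. 213 (2018), 1327--1380.
\bibitem[Ma]{Ma} E.~Martinengo, \emph{On degeneracy loci of equivariant bi-vector fields on a smooth toric variety}, arXiv:1905.00246.
\bibitem[Po]{Po} A.~Polishchuk, \emph{Algebraic geometry of Poisson brackets}, J. Math. Sci. 84 (1997), 1413--1444.
\end{thebibliography}
\end{document}
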